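\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AAA}{A^{s,\tau}_{p,q}}
\newcommand{\aaa}{a^{s,\tau}_{p,q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Characterization of Besov-Type and Triebel--Lizorkin-Type Spaces
by Arbitrary Compactly Supported Wavelets\thanks{2020 {\it Mathematics Subject
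Classification}. Primary 46E35; Secondary 42C40, 46B15.
{\it Key words and phrases.} Besov(-type) space, Triebel--Lizorkin(-type) space,
Sobolev space, Daubechies wavelet, Haar system, unconditional basis, transference.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every compactly supported biorthogonal wavelet basis of $L^2(\rn)$, we determine all
parameters for which it characterizes the Besov-type space $B^{s,\tau}_{p,q}(\rn)$ or the
Triebel--Lizorkin-type space $F^{s,\tau}_{p,q}(\rn)$. The answer consists of strict
inequalities involving only the Besov smoothness and the vanishing moments of the wavelets
and of their duals. For $\tau=0$, this extends the theorem of Seeger and Ullrich on
unconditional convergence in Sobolev and Triebel--Lizorkin spaces from the Haar system to
all compactly supported wavelets. As special cases, we settle the Haar characterization of
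both scales of type spaces in every dimension, and we show that expansions in Daubechies
wavelets with two vanishing moments converge in $W^{1,p}(\mathbb R)$, $1<p<2$, but in
general not unconditionally.
\end{abstract}

\section{Introduction}

Wavelet characterizations are a basic tool in the theory of function spaces. As a rule they
are proved for wavelets which are smooth enough in the scale $C^N$ (see, for instance,
\cite{Ky,T08,LYYSU}). Such theorems supply a suitable basis for a given space. They do not
tell us exactly which spaces are characterized by a given basis.

The latter question is best understood for the Haar system. For $p,q\in(1,\infty)$, Triebel
\cite[Theorem 2.21]{T10} proved that it is an unconditional basis of the Triebel--Lizorkin
space $F^s_{p,q}(\rn)$ if
\[
\max\left\{\frac1p,\frac1q\right\}-1<s<\min\left\{\frac1p,\frac1q\right\}.
\]
Seeger and Ullrich \cite{SU} discovered that the restriction involving $q$, which has no
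counterpart for Besov spaces, is necessary. Garrig\'os, Seeger, and Ullrich
\cite{GSU21,GSU21b} extended this to all dimensions and all $p,q\in(0,\infty)$ and treated
the limiting Besov spaces. Srivastava \cite{Sr} obtained the analogous theorem for
orthonormal spline wavelets on $\mathbb R$. These proofs use that the wavelets are piecewise
polynomial. For general wavelets, such as those of Daubechies \cite{Da}, sharp or nearly
sharp results are available in Besov spaces, including $H^s(\rn)$; see Bourdaud \cite{Bou},
Cohen \cite[Chapter 3]{Co}, and Jia, Wang, and Zhou \cite{JWZ}. We are not aware of an exact
range for such wavelets in $F^s_{p,q}(\rn)$ with $p\ne q$, not even in the scale of Sobolev
spaces $H^s_p(\rn)$.

Less is known for the Besov-type and Triebel--Lizorkin-type spaces $\AAA(\rn)$,
$A\in\{B,F\}$, which reduce to the classical spaces for $\tau=0$; see \cite{YSY10,T14}.
Triebel \cite[Theorem 3.41]{T14} found sufficient conditions for their Haar
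characterization when $\tau<1/p$. Yuan, Sickel, and Yang \cite{YSY20} derived necessary
conditions from the regularity of the characteristic function of a cube. In their later study
\cite{YSY24} of characteristic functions, which is our starting point, they describe the Haar
characterization of type spaces as largely open, and they ask what the Morrey parameter
$\tau$ contributes to smoothness. Recently Sickel, Yang, Yuan, and Zhao \cite{SYYZ} showed
that Triebel's condition is optimal for Besov-type spaces on the real line.

Here we answer the question for all compactly supported wavelets and all of these spaces.
Let $\cw$ be a compactly supported biorthogonal wavelet basis of $L^2(\rn)$. Multiwavelets
and non-separable wavelets are allowed, and the generators need not even be bounded. Let
$\beta(p)$ be the critical smoothness of the wavelets in the scale $B^s_{p,\infty}(\rn)$,
truncated at the number of vanishing moments of the dual wavelets. Let $\wt\beta(p)$ be the
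same number for the dual basis. Put
\[
I(p):=\left(\sigma_p-\wt\beta(p'),\ \beta(p)\right),\qquad
\sigma_p:=n\max\left\{0,\frac1p-1\right\},\qquad
\frac1{p'}:=\max\left\{0,1-\frac1p\right\}.
\]
Our main result, Theorem \ref{main}, covers all $s\in\mathbb R$, $\tau\in[0,\infty)$, and
$p,q\in(0,\infty]$. For $\tau\in[0,1/p)$ it says the following.
\begin{itemize}
\item $\cw$ characterizes $B^{s,\tau}_{p,q}(\rn)$ if and only if $s\in I(p)$ and
$s+n\tau-\frac np<\beta(\infty)$.
\item $\cw$ characterizes $F^{s,\tau}_{p,q}(\rn)$ if and only if $s\in I(p)\cap I(q)$ and
$s+n\tau-\frac np<\beta(\infty)$.
\item If these conditions fail, then even the projections onto finite subsystems of $\cw$
are not uniformly bounded.
\end{itemize}
We single out four consequences.
\begin{itemize}
\item For $p\in(1,\infty)$, $\cw$ is an unconditional basis of $H^s_p(\rn)$ if and only if
\[
-\wt\beta(\max\{p',2\})<s<\beta(\max\{p,2\}).
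\]
\item A Morrey parameter $\tau\in(0,1/p)$ never enlarges the range. It adds exactly one
restriction, and this restriction concerns the H\"older regularity of the wavelets.
\item The range of the Haar characterization is determined in every dimension, for both
scales, and for all $\tau\ge0$; see Corollary \ref{haar}.
\item The Daubechies wavelet with two vanishing moments has H\"older exponent
$0.55\ldots$. For $p\in(1,2)$ it generates an unconditional basis of $H^s_p(\mathbb R)$
for all $s\in[0,1)$. In $W^{1,p}(\mathbb R)$ its expansions still converge, but not all of
them unconditionally; see Corollary \ref{d4cor}.
\end{itemize}

The proof has three ingredients. The first is a transference theorem for matrices which are
invariant under dyadic dilations and translations (Theorem \ref{transfer}). For example, if
$\tau<1/p$, boundedness on the sequence space of $F^{s,\tau}_{p,q}$ implies boundedness on
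that of $B^s_{q,q}$. This follows from the law of large numbers and needs no information on
the singularities of the wavelets. The idea of superposing test functions of many scales with
random signs goes back to Christ and Seeger \cite{CS} and to \cite{SU}. The second
ingredient is a submultiplicative function on the tree of dyadic cubes which controls the
regularity of the wavelets (Lemma \ref{subm}). It excludes all endpoints, and it yields the
estimate involving two scales at once that is needed for $\tau>0$. It is a variant of the
method of the joint spectral radius and its $L^p$ versions; see Daubechies and Lagarias
\cite{DL}, Villemoes \cite{Vi}, and Jia \cite{Jia}, where critical exponents are computed from
refinement masks. The third ingredient is the classical extraction of the diagonal of an
operator by random signs (see \cite[Proposition 1.c.8]{LT}), which we use in quasi-Banach
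lattices. We need compact support for both the basis and its dual, so the spline systems of
\cite{Sr} are not covered.

We now recall the spaces. Let $\cq$ be the set of dyadic cubes $Q=2^{-j}([0,1)^n+k)$,
$j\in\mathbb Z$, $k\in\mathbb Z^n$. We call $j_Q:=j$ the \emph{level} of $Q$. The cubes of
level $j$ form $\cq_j$, and $\cq^*:=\bigcup_{j\ge0}\cq_j$. Let $\varphi_0\in\mathcal S(\rn)$
satisfy $\widehat{\varphi_0}(\xi)=1$ for $|\xi|\le1$ and $\widehat{\varphi_0}(\xi)=0$ for
$|\xi|\ge3/2$, and let
$\varphi_j:=2^{jn}\varphi_0(2^j\cdot)-2^{(j-1)n}\varphi_0(2^{j-1}\cdot)$ for $j\in\mathbb N$.

\begin{definition}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, and $p,q\in(0,\infty]$. The space
$B^{s,\tau}_{p,q}(\rn)$ consists of all $f\in\mathcal S'(\rn)$ with
\[
\|f\|_{B^{s,\tau}_{p,q}}:=\sup_{P\in\cq}|P|^{-\tau}
\left\|\left\{2^{js}\one_P\,(\varphi_j*f)\right\}_{j\ge\max\{j_P,0\}}\right\|_{\ell^q(L^p)}<\infty.
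\]
For $p<\infty$, the space $F^{s,\tau}_{p,q}(\rn)$ is obtained by using $L^p(\ell^q)$ in place
of $\ell^q(L^p)$.
\end{definition}

The plan is the following. Section \ref{s2} contains the main theorem and reduces it to a
question about two matrices. Their entries are studied in Section \ref{s3}. Sufficiency is
proved in Section \ref{s4} and necessity in Section \ref{s5}. Section \ref{s6} treats
conditional convergence and two examples.

We close this section by fixing notation. We omit $\rn$ from the names of spaces. We write
$X\ls Y$ if $X\le CY$ with $C$ depending only on the parameters and on the bases involved,
and $X\sim Y$ if $X\ls Y\ls X$. Further, $\langle f,g\rangle:=\int f\bar g$, the cube
$\kappa Q$ is the concentric $\kappa$-fold dilate of $Q$, and
$\mathcal M_rf:=[\mathcal M(|f|^r)]^{1/r}$, where $\mathcal M$ is the Hardy--Littlewood
maximal operator. For $P=2^{-j}([0,1)^n+k)$, a function $f$, and a set $X\subset\rn$, let
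\[
f_P:=f(2^j\cdot-k)\qquad\text{and}\qquad PX:=2^{-j}(X+k).
\]
If $R\in\cq^*$, then $PR\in\cq_{j_P+j_R}$ and $(f_R)_P=f_{PR}$. Let $\ct$ be the set of
dyadic subcubes of $Q^0:=[0,1)^n$ and $\ct_m:=\ct\cap\cq_m$. The product just defined is
associative, and every $R\in\ct_m$ is a unique \emph{word} $R_1\cdots R_m$ with letters
$R_i\in\ct_1$.

\section{Wavelet bases in Besov-type and Triebel--Lizorkin-type spaces}\label{s2}

In this section we state the main theorem and prepare its proof.

\subsection{Wavelet bases and sequence spaces}

\begin{definition}\label{basis}
Let $\Phi$ and $\Psi$ be disjoint, finite, nonempty sets of compactly supported functions in
$L^2$, and let a compactly supported $\wt u\in L^2$ be attached to each $u\in\Phi\cup\Psi$. Put
$\Lambda:=(\Phi\times\cq_0)\cup(\Psi\times\cq^*)$. For $\mu=(u,Q)\in\Lambda$, write
\[
Q_\mu:=Q,\qquad j_\mu:=j_Q,\qquad \psi_\mu:=u_Q,\qquad \wt\psi_\mu:=(\wt u)_Q.
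\]
We call $\cw:=\{\psi_\mu\}_{\mu\in\Lambda}$ a \emph{compactly supported wavelet basis} if
$\{|Q_\mu|^{-1/2}\psi_\mu\}$ and $\{|Q_\mu|^{-1/2}\wt\psi_\mu\}$ are biorthogonal Riesz bases
of $L^2$. The elements of $\Psi\times\cq^*$ are called \emph{wavelet indices}. Interchanging
$u$ and $\wt u$ gives the \emph{dual basis} $\wt\cw$.
\end{definition}

The bases of Haar, of Daubechies \cite{Da}, and of Cohen, Daubechies, and Feauveau \cite{CDF}
are examples. Each $f\in L^2$ has the expansion $f=\sum_\mu c_\mu(f)\psi_\mu$ with
\[
c_\mu(f):=|Q_\mu|^{-1}\langle f,\wt\psi_\mu\rangle,\qquad c(f):=\{c_\mu(f)\}_{\mu\in\Lambda}.
\]

\begin{definition}
For $\lambda=\{\lambda_\mu\}_{\mu\in\Lambda}\subset\mathbb C$ and $j\in\mathbb N_0$, let
$\lambda^{(j)}:=\sum_{j_\mu=j}|\lambda_\mu|\one_{Q_\mu}$ and
\[
\|\lambda\|_{b^s_{p,q}}:=\big\|\{2^{js}\lambda^{(j)}\}_{j\ge0}\big\|_{\ell^q(L^p)},\qquad
\|\lambda\|_{f^s_{p,q}}:=\big\|\{2^{js}\lambda^{(j)}\}_{j\ge0}\big\|_{L^p(\ell^q)}.
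\]
Let $\lambda|_P$ be the sequence which retains only the entries with $Q_\mu\subset P$. For
$a\in\{b,f\}$, the space $\aaa$ is defined by the finiteness of
\[
\|\lambda\|_{\aaa}:=\sup_{P\in\cq}|P|^{-\tau}\,\big\|\lambda|_P\big\|_{a^s_{p,q}}.
\]
\end{definition}

We always take $a=b$ if $A=B$, and $a=f$ and $p<\infty$ if $A=F$. The unit sequences are
denoted by $\delta_\mu$. Throughout,
\[
\gamma:=s+n\tau-\frac np\qquad\text{and}\qquad\varrho:=\min\{1,p,q\}.
\]
The $\varrho$-th powers of the above quasi-norms are subadditive. The choice $P=Q_\mu$ gives
\begin{equation}\label{entry}
|\lambda_\mu|\le2^{-j_\mu\gamma}\|\lambda\|_{\aaa}.
\end{equation}

\begin{definition}
We say that $\cw$ \emph{characterizes} $\AAA$ if the series $\sum_\mu\lambda_\mu\psi_\mu$
converges unconditionally in $\mathcal S'$ for every $\lambda\in\aaa$ and defines an
isomorphism of $\aaa$ onto $\AAA$ whose inverse equals $f\mapsto c(f)$ on $\AAA\cap L^2$.
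\end{definition}

\subsection{The main theorem}

\begin{definition}
Let $M\in\mathbb N_0$ be the largest integer such that all $\wt u$, $u\in\Psi$, are orthogonal
to the polynomials of degree less than $M$. For $p\in(0,\infty]$, let
\[
s_p:=\sup\{t\in\mathbb R:\ \Psi\subset B^t_{p,\infty}\}\qquad\text{and}\qquad
\beta(p):=\min\{s_p,M\}.
\]
Let $\wt M$ and $\wt\beta(p)$ be the same quantities for $\wt\cw$. Put
$\alpha(p):=\sigma_p-\wt\beta(p')$, and let $I(p)$ be the open, possibly empty, interval
$(\alpha(p),\beta(p))$.
\end{definition}

The number $M$ is finite because the supports are compact. Compact support and the Sobolev
embedding also give
\begin{equation}\label{mono}
-\frac n2\le\beta(p_2)\le\beta(p_1)\le\beta(p_2)+\frac n{p_1}-\frac n{p_2},
\qquad 0<p_1\le p_2\le\infty .
\end{equation}
Hence $\alpha$ and $\beta$ are nonincreasing in $p$ and continuous in $1/p$.

\begin{theorem}\label{main}
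Let $\cw$ be a compactly supported wavelet basis, $A\in\{B,F\}$, $s\in\mathbb R$,
$\tau\in[0,\infty)$, and $p,q\in(0,\infty]$, with $p<\infty$ if $A=F$. The following
statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\cw$ characterizes $\AAA$.
\item[\rm(ii)] $\|f\|_{\AAA}\sim\|c(f)\|_{\aaa}$ for all $f\in L^2$, the value $\infty$ being allowed.
\item[\rm(iii)] $\|\sum_{\mu\in E}c_\mu(f)\psi_\mu\|_{\AAA}\ls\|f\|_{\AAA}$ for all finite
sets $E\subset\Lambda$ and all $f\in C_{\rm c}^\infty$.
\item[\rm(iv)] With $\gamma=s+n\tau-n/p$, the parameters satisfy
\[
\begin{array}{ll}
s\in I(p)\ \text{and}\ \gamma<\beta(\infty)
 &\text{if } A=B \text{ and either } \tau<\frac1p,\text{ or }\tau=\frac1p\text{ and }q<\infty,\\[3pt]
s\in I(p)\cap I(q)\ \text{and}\ \gamma<\beta(\infty)\quad
 &\text{if } A=F \text{ and } \tau<\frac1p,\\[3pt]
s\in I(q)\ \text{and}\ \gamma<\beta(\infty)
 &\text{if } A=F,\ \tau=\frac1p,\text{ and }q<\infty,\\[3pt]
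\gamma\in I(\infty)
 &\text{if either } \tau>\frac1p,\text{ or }\tau=\frac1p\text{ and }q=\infty.
\end{array}
\]
\end{itemize}
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow at once from the expansion in
$L^2$ and from biorthogonality. We prove (iv)$\Rightarrow$(i) in Section \ref{s4} and
(iii)$\Rightarrow$(iv) in Section \ref{s5}.

\begin{remark}\label{uncond}
Let $\tau=0$ and $p,q<\infty$. As is customary, when we call $\cw$ a basis of $A^s_{p,q}$ we
mean that its coefficient functionals are the continuous extensions of the $c_\mu$ from
$C_{\rm c}^\infty$. Since $\{\delta_\mu\}$ is an unconditional basis of $a^s_{p,q}$, (i)
implies that $\cw$ is an unconditional basis of $A^s_{p,q}$, and this in turn implies (iii).
Thus (iv) is also the exact condition for $\cw$ to be an unconditional basis.
\end{remark}

\subsection{Comparison with smooth wavelets}

We use the following known result; see \cite[Theorem 4.12]{LYYSU} and
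\cite[Proposition 2.3]{YSY24}, and \cite[Theorem 1.20]{T08} for the second sentence.

\begin{proposition}\label{smooth}
Each space $\AAA$ is characterized by every orthonormal tensor product Daubechies basis with
generators in $C^N$, provided that $N$ is large enough. For $B^t_{r,\infty}$ it suffices that
$N>\max\{t,\sigma_r-t\}$.
\end{proposition}

If either $\tau>1/p$, or $\tau=1/p$ and $q=\infty$, then \eqref{entry} and a direct estimate
of $\|\lambda|_P\|_{a^s_{p,q}}$ give $\aaa=b^\gamma_{\infty,\infty}$; see also \cite{YY}. If
$p,q<\infty$, then $f^{s,1/p}_{p,q}=b^{s,1/q}_{q,q}$ by Frazier and Jawerth
\cite[Corollary 5.7]{FJ}. By Proposition \ref{smooth}, the function spaces satisfy the same
identities. We may therefore assume in the proof of Theorem \ref{main} that
\begin{equation}\label{cases}
\tau<\tfrac1p,\qquad\text{or}\quad A=B,\ \tau=\tfrac1p,\ q<\infty,
\qquad\text{or}\quad A=B,\ \tau=0,\ p=q=\infty .
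\end{equation}
In these cases (iv) reads
\begin{equation}\label{cond}
\gamma<\beta(\infty),\qquad s\in I(p),\qquad\text{and, if }A=F,\text{ also } s\in I(q).
\end{equation}

Fix an integer $N>M+\wt M+|s|+|\gamma|+n+2n/\varrho$ and a Daubechies basis
$\mathcal D=\{\theta_\nu\}_{\nu\in\Gamma}$ of class $C^N$ which characterizes $\AAA$. It is
normalized and indexed as in Definition \ref{basis}. We denote its set of mother wavelets by
$\Theta$ and its coefficients by $d_\nu(f):=|Q_\nu|^{-1}\langle f,\theta_\nu\rangle$. The
elements of $\Theta$ have at least $N$ vanishing moments. All exponents called $r$, $r_0$, or
$r_1$ below lie in $[\varrho/2,\infty]$. For such $r$,
\begin{equation}\label{detect}
\mathcal D\text{ characterizes }B^t_{r,\infty}\text{ for all }t\in[-n,M+\wt M].
\end{equation}

A \emph{matrix} is a family $K=\{K(\nu,\mu)\}$ in which each index runs through $\Lambda$ or
$\Gamma$. It acts by $(K\lambda)_\nu:=\sum_\mu K(\nu,\mu)\lambda_\mu$. We put
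\[
|K|(\nu,\mu):=|K(\nu,\mu)|\qquad\text{and}\qquad
K^*(\mu,\nu):=\frac{|Q_\nu|}{|Q_\mu|}\,\overline{K(\nu,\mu)}.
\]
We call $K$ \emph{local} if there is an odd integer $\kappa$ such that $K(\nu,\mu)\ne0$ forces
the smaller of $Q_\mu$ and $Q_\nu$ to lie in the $\kappa$-fold dilate of the other. We call $K$
\emph{invariant} if
\[
K\big((v,PR),(u,PQ)\big)=K\big((v,R),(u,Q)\big)
\]
for all wavelet indices $(v,R)$, $(u,Q)$ and all $P\in\cq^*$. The changes of basis between
$\cw$ and $\mathcal D$ are
\[
S(\nu,\mu):=d_\nu(\psi_\mu)\qquad\text{and}\qquad T(\mu,\nu):=c_\mu(\theta_\nu),
\qquad \mu\in\Lambda,\ \nu\in\Gamma.
\]
Both are local and invariant. The corresponding matrices of $\wt\cw$ are
\begin{equation}\label{dual}
\wt S=T^*\qquad\text{and}\qquad\wt T=S^*.
\end{equation}
We measure the columns of a matrix by
\[
e_r(K;l,m):=\sup_\mu\ \sup_{P\in\cq_{j_\mu+l}}|P|^{-1/r}
\big\|(K\delta_\mu)^{(j_P+m)}\big\|_{L^r(P)},\qquad l,m\in\mathbb N_0 .
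\]
If $K$ is local, then
\begin{equation}\label{column}
\big\|(K\delta_\mu)^{(j_\mu+m)}\big\|_{L^r}\ls|Q_\mu|^{1/r}e_r(K;0,m).
\end{equation}

\section{Regularity of compactly supported wavelets}\label{s3}

In this section we relate the size of $S$ and $T$ to the numbers $\beta(r)$. All results apply
to $\wt\cw$ as well.

\subsection{Vanishing moments}

\begin{lemma}\label{taylor}
\begin{itemize}
\item[\rm(i)] If $j_\mu\ge j_\nu$, then $|T(\mu,\nu)|\ls2^{-(j_\mu-j_\nu)M}$.
\item[\rm(ii)] Let $f\in C^M_{\rm c}$, $f\ne0$. There exist $v\in\Psi$, a dyadic cube $R_*$ of
positive level, and $c_0>0$ such that $|c_{(v,Q)}(f)|\ge c_02^{-j_QM}$ for all dyadic cubes
$Q\subset R_*$.
\item[\rm(iii)] For each $u\in\Psi$ there exist $\theta\in\Theta$ and $R\in\cq^*$ with
$\langle u,\theta_R\rangle\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in\Psi$ and let $x_Q$ be the lower left corner of $Q\in\cq_j$. By Taylor's formula,
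\[
c_{(v,Q)}(f)=\int f(x_Q+2^{-j}y)\,\overline{\wt v(y)}\,dy
\]
is $O(2^{-jM}\|\nabla^Mf\|_{L^\infty})$. This proves (i) for wavelet indices $\mu$. For the
other indices $j_\mu=j_\nu=0$, and (i) is clear. More precisely, uniformly in $Q$ as
$j\to\infty$,
\[
2^{jM}c_{(v,Q)}(f)=\mathcal P_vf(x_Q)+o(1),\qquad
\mathcal P_v:=\sum_{|\zeta|=M}\frac1{\zeta!}\Big[\int y^\zeta\,\overline{\wt v(y)}\,dy\Big]\partial^\zeta .
\]
By the definition of $M$, some $\mathcal P_v$ is nonzero. Then $\mathcal P_vf\ne0$, as one sees
by taking Fourier transforms. Now (ii) follows from the continuity of $\mathcal P_vf$.

If (iii) were false, $u$ would be a finite linear combination of translates of the scaling
function of $\mathcal D$, and hence $u\in C^M_{\rm c}$. But $c_{(v,Q)}(u)=0$ whenever $j_Q\ge1$,
which contradicts (ii).
\end{proof}

\subsection{A submultiplicative function}

For $j\in\mathbb Z$, let $V_j$ be the space of all sums
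$\sum_{u\in\Phi}\sum_{Q\in\cq_j}a_{u,Q}u_Q$ with arbitrary coefficients. These sums are locally
finite. The space $V_j|_U$ of their restrictions to a ball $U$ is finite dimensional.

\begin{lemma}\label{span}
\begin{itemize}
\item[\rm(i)] $V_{j-1}\subset V_j$, and $u_Q\in V_j$ whenever $u\in\Phi\cup\Psi$ and $j_Q<j$.
\item[\rm(ii)] For every ball $U$ there exists $L\in\mathbb N$ such that, for all
$k\in\mathbb Z^n$, the space $V_0|_{U+k}$ is spanned by the restrictions of the functions $u_Q$
with $u\in\Psi$ and $-L\le j_Q<0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $u\in\Phi\cup\Psi$ and $j_Q=-1$. A dilation by $2$ and biorthogonality show
that $c_\mu(u_Q)=0$ for all wavelet indices $\mu$. Thus $u_Q$ is a linear combination of
boundedly many nearby integer translates of the elements of $\Phi$. Dilation and iteration
give (i).

{\em Step 2.} Choose a space $Y$ of finite linear combinations of integer translates of the
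elements of $\Phi$ such that restriction to $U$ is a bijection from $Y$ onto $V_0|_U$. All
$f\in Y$ are supported in one ball and satisfy $\|f\|_{L^2}\ls\|f\|_{L^2(U)}$. Expand
$f(\cdot-k)$ in the basis $\{\psi_\mu(2^{-L}\cdot)\}$. The wavelets of nonnegative level do not
occur, by biorthogonality. Hence $f(\cdot-k)=\Sigma_1+\Sigma_2$, where $\Sigma_2$ is a finite
linear combination of the functions named in (ii) and
\[
\Sigma_1:=\sum_{u\in\Phi}\sum_{Q\in\cq_{-L}}|Q|^{-1}\langle f(\cdot-k),(\wt u)_Q\rangle\,u_Q .
\]
This sum has boundedly many nonzero terms. The $L^2$ norm of each is at most a constant times
$\|f\|_{L^2}\|\wt u\|_{L^2(X)}$ for some set $X$ with $|X|\ls2^{-Ln}$. By the absolute
continuity of the integral, there exists $L$, independent of $f$ and $k$, such that
$\|\Sigma_1\|_{L^2}\le\frac12\|f\|_{L^2(U)}$. Then the linear map $f\mapsto\Sigma_2|_{U+k}$ is
injective on $Y$. By (i), it takes its values in $V_0|_{U+k}$, which has the same dimension as
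$Y$. So it is surjective, and (ii) follows.
\end{proof}

\begin{remark}\label{phipsi}
Locally, the elements of $\Phi$ and of $\Psi$ are thus finite linear combinations of dilated
translates of each other. Hence $s_p$ does not change if $\Psi$ is replaced by $\Phi$ in its
definition.
\end{remark}

For $f\in L^2_{\rm loc}$, $P\in\cq$, and the integer $L$ chosen in the next lemma, let
\[
D_f(P):=\sum_{\theta\in\Theta}|P|^{-1}|\langle f,\theta_P\rangle|\qquad\text{and}\qquad
\Omega_f(P):=\max\{D_f(PR'):\ R'\in\ct,\ j_{R'}\le L\}.
\]
Both are seminorms in $f$, and $D_f\le\Omega_f$. A change of variables gives
\begin{equation}\label{scale}
D_{f_P}(PR)=D_f(R)\quad\text{and}\quad\Omega_{f_P}(PR)=\Omega_f(R),\qquad P\in\cq,\ R\in\cq^*.
\end{equation}

\begin{lemma}\label{subm}
There exist $L\in\mathbb N$ and $H:\ct\to[0,\infty)$ such that, for all $P\in\cq$ and
$R,R'\in\ct$,
\begin{itemize}
\item[\rm(i)] $\Omega_f(PR)\le\Omega_f(P)H(R)$ whenever $f\in V_{j_P}$;
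\item[\rm(ii)] $H(RR')\le H(R)H(R')$;
\item[\rm(iii)] $\displaystyle H(R)\ls\sum_{u\in\Psi}\ \sum_{j_P-L\le j_Q<j_P}\Omega_{u_Q}(PR)$,
and this sum has boundedly many nonzero terms.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $U$ be a ball containing the supports of all $\theta_R$ with
$\theta\in\Theta$ and $R\in\ct$. The functionals $\langle\cdot,\theta_R\rangle$ act on the finite
dimensional space $V_0|_U$. Choose $L$ so large that those with $j_R\le L$ span all of them and
that Lemma \ref{span}(ii) holds. Then the kernel $Z$ of the seminorm $f\mapsto\Omega_f(Q^0)$ on
$V_0|_U$ is annihilated by all these functionals.

Let $G$ be the finite set of integer translates of elements of $\Phi$ which do not vanish on
$U$. It spans $V_0|_U$, and $\Omega_f(Q^0)$ is a norm on the quotient by $Z$. Hence each
$f\in V_0|_U$ equals $\sum_{g\in G}a_gg$ modulo $Z$, with $|a_g|\le C_0\Omega_f(Q^0)$ for a
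constant $C_0$. It follows that
\[
D_f(R)\le C_0\,\Omega_f(Q^0)\sum_{g\in G}D_g(R),\qquad f\in V_0,\ R\in\ct.
\]
Define $H(R):=C_0\sum_{g\in G}\Omega_g(R)$. Replacing $R$ by $RR'$ and taking the maximum over
$j_{R'}\le L$, we obtain (i) for $P=Q^0$. The general case follows from \eqref{scale}, since
$V_{j_P}=\{f_P:f\in V_0\}$. Because $G\subset V_0\subset V_{j_R}$, (i) gives
$\Omega_g(RR')\le\Omega_g(R)H(R')$ for $g\in G$. Summing over $g$ proves (ii).

{\em Step 2.} Let $g\in G$ and $k\in\mathbb Z^n$. By Lemma \ref{span}(ii), $g(\cdot-k)$ coincides
on $U+k$ with a linear combination of the $u_Q$ with $u\in\Psi$ and $-L\le j_Q<0$. This family
is invariant under translation by $2^L\mathbb Z^n$, so the coefficients can be chosen bounded
uniformly in $k$. After a dilation, $g_P$ coincides on $PU$ with a linear combination, with
bounded coefficients, of the $u_Q$ with $j_P-L\le j_Q<j_P$. Only boundedly many of these meet
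$PU$. Since $\Omega_g(R)=\Omega_{g_P}(PR)$ depends only on the restriction of $g_P$ to $PU$,
(iii) follows.
\end{proof}

For $m\in\mathbb N_0$, put
\[
H_r(m):=\Big[2^{-mn}\sum_{R\in\ct_m}H(R)^r\Big]^{1/r}\qquad\text{and}\qquad
E_r(m):=\max_{u\in\Psi}\big\|d(u)^{(m)}\big\|_{L^r},
\]
where $H_\infty(m)$ is the maximum of $H$ on $\ct_m$.

\begin{lemma}\label{averages}
For all $m,m'\in\mathbb N_0$ and $l\in\mathbb N$,
\begin{gather}
H_r(m+m')\le H_r(m)H_r(m'),\label{h1}\\
e_r(S;l,m)\ls H_\infty(l-1)H_r(m),\label{h2}\\
E_r(m+1)\ls H_r(m)\ls\max_{1\le i\le2L}E_r(m+i).\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{h1} follows from Lemma \ref{subm}(ii). For \eqref{h2}, write
$P\in\cq_{j_\mu+l}$ as $P_1P_2$ with $P_1\in\cq_{j_\mu+1}$ and $P_2\in\ct_{l-1}$. We have
$\psi_\mu\in V_{j_\mu+1}$, and $\Omega_{\psi_\mu}(P_1)\ls1$ by the Cauchy--Schwarz inequality.
Hence Lemma \ref{subm} gives
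\[
D_{\psi_\mu}(PR)\le\Omega_{\psi_\mu}(P_1P_2R)\ls H(P_2)H(R),\qquad R\in\ct_m .
\]
The left-hand side is the value of $(S\delta_\mu)^{(j_P+m)}$ on $PR$. This proves \eqref{h2}.
The case $l=1$ and locality yield the first inequality in \eqref{h3}.

For the second one, use Lemma \ref{subm}(iii) with $P=Q^0$. It bounds $H(R)$, $R\in\ct_m$, by a
constant times the sum of $D_{u_Q}(RR')$ over a fixed finite set of triples $(u,Q,R')$. For each
triple, $RR'=QR''$ with a dyadic cube $R''$ of level $m+j_{R'}-j_Q\in[m+1,m+2L]$, and
$R\mapsto R''$ is injective. Since $D_{u_Q}(RR')=D_u(R'')$, the claim follows.
\end{proof}

\subsection{Decay and self-improvement}

\begin{proposition}\label{decay}
Let $t<\beta(r)$, $t_\infty<\beta(\infty)$, and $K\in\{S,T\}$. Then
\[
e_r(K;l,m)\ls2^{-lt_\infty-mt},\qquad l,m\in\mathbb N_0.
\]
\end{proposition}

\begin{proof}
For $K=T$ this follows from Lemma \ref{taylor}(i), because $t,t_\infty<M$. Let $K=S$. By
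\eqref{mono}, we may assume that $t,t_\infty\ge-n$. Then \eqref{detect} and \eqref{h3} give
$H_r(m)\ls2^{-mt}$ and $H_\infty(l)\ls2^{-lt_\infty}$. Thus \eqref{h2} settles the case $l\ge1$.
Finally, $e_r(S;0,m)\le e_r(S;1,m-1)$ for $m\ge1$, and $e_r(S;0,0)\ls1$.
\end{proof}

The converse below always produces a strict inequality. This is why no endpoint occurs in
Theorem \ref{main}.

\begin{proposition}\label{strict}
Let $t\in\mathbb R$, and let $\mu$ and $\nu$ run through wavelet indices only.
\begin{itemize}
\item[\rm(i)] Let $r<\infty$. If $K\delta_\mu\in b^t_{r,r}$ for all $\mu$ and for both $K=S$
and $K=T$, then $t<\beta(r)$.
\item[\rm(ii)] If there exists $\rho\in(0,\infty)$ such that, for both $K=S$ and $K=T$,
\begin{equation}\label{row}
\sup_\nu\sum_{\{\mu:\ j_\mu\le j_\nu\}}\left[2^{(j_\nu-j_\mu)t}|K(\nu,\mu)|\right]^\rho<\infty,
\end{equation}
then $t<\beta(\infty)$.
\end{itemize}
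\end{proposition}

\begin{proof}
{\em Step 1.} We show that $t<M$. Apply Lemma \ref{taylor}(ii) to $f=\theta_{R_0}$ with
$\theta\in\Theta$ and $R_0\in\cq_0$. By a suitable choice of $R_0$, we can arrange that
$R_*\in\ct$. Let $j_*\ge1$ be the level of $R_*$. For $m\ge j_*$ we have
$(T\delta_{(\theta,R_0)})^{(m)}\ge c_02^{-mM}$ on $R_*$. In case (i) this forces $t<M$.

In case (ii), let $1\le k\le J$ and consider the powers of the word $R_*$. Since
$R_*^k\subset R_*$, invariance gives
\[
\left|T\big((v,R_*^J),(\theta,R_*^{J-k}R_0)\big)\right|
=\left|T\big((v,R_*^k),(\theta,R_0)\big)\right|\ge c_02^{-kj_*M}.
\]
These $J$ entries lie in one row. By \eqref{row}, $\sum_{k=1}^J2^{kj_*(t-M)\rho}$ is bounded in
$J$, and so $t<M$.

{\em Step 2.} Put $r:=\infty$ in case (ii). We claim that, for some $m_0\in\mathbb N$,
\begin{equation}\label{gain}
H_r(m)\ls2^{-m(t+1/m_0)},\qquad m\in\mathbb N_0 .
\end{equation}
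In case (i), $2^{mt}E_r(m)\to0$. By \eqref{h3}, there exists $m_0$ with
$2^{m_0t}H_r(m_0)\le\frac12$, and \eqref{h1} gives \eqref{gain}.

In case (ii), let $R\in\ct_m$. For $1\le k\le m$, let $R^{[k]}$ be the word formed by the last
$k$ letters of $R$. Fix $P_*\in\ct_L$ and write $P_*R=P_kR^{[k]}$, so that $j_{P_k}=L+m-k$.
Lemma \ref{subm}(iii) with $P=P_k$ gives
\[
\left[2^{kt}H(R^{[k]})\right]^\rho\ls
\sum_{\substack{R'\in\ct\\ j_{R'}\le L}}\ \sum_{u\in\Psi}\ \sum_{m-k\le j_Q<m-k+L}
\left[2^{kt}D_{u_Q}(P_*RR')\right]^\rho .
\]
Here $j_Q\ge0$, and the level of $P_*RR'$ exceeds $j_Q$ by a number in $(k,k+2L]$. Each $Q$
occurs for at most $L$ values of $k$, and the cubes $P_*RR'$ do not depend on $k$. Thus
\eqref{row} for $K=S$, applied to boundedly many rows, yields
\[
\sum_{k=1}^m\left[2^{kt}H(R^{[k]})\right]^\rho\le C_1
\]
with $C_1$ independent of $m$ and $R$. Choose an integer $m_0>2^\rho C_1$. Then every word $R$ of
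length at least $m_0$ satisfies $2^{kt}H(R^{[k]})\le\frac12$ for some $k\in\{1,\ldots,m_0\}$.
Remove these $k$ letters and repeat until fewer than $m_0$ letters remain. This takes at least
$m/m_0-1$ steps. By Lemma \ref{subm}(ii), $2^{mt}H(R)\ls2^{-m/m_0}$, which is \eqref{gain}.

{\em Step 3.} If $t<-n/2$, then $t<\beta(r)$ by \eqref{mono}. Otherwise let
$t':=\min\{t+1/m_0,M\}$. By Step 1, $t'>t$. From \eqref{gain}, \eqref{h3}, and \eqref{detect} we
obtain $\Psi\subset B^{t'}_{r,\infty}$. Hence $\beta(r)\ge t'>t$.
\end{proof}

\section{Sufficient conditions}\label{s4}

\subsection{Boundedness of local matrices}

The next lemma is known; for $v\le1$ it is due to Grafakos and Kalton \cite{GK}. We include the
short proof.

\begin{lemma}\label{gk}
Let $v\in(0,\infty)$, $w\in(\max\{1,v\},\infty]$, and $\kappa\ge1$. Let $b_\mu\ge0$, and let
$h_\mu\ge0$ be supported in $\kappa Q_\mu$ with $\|h_\mu\|_{L^w}\le|Q_\mu|^{1/w}$. Then
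\[
\Big\|\sum_\mu b_\mu h_\mu\Big\|_{L^v}\ls\Big\|\sum_\mu b_\mu\one_{Q_\mu}\Big\|_{L^v}.
\]
\end{lemma}

\begin{proof}
We may assume that the sums are finite and that all $b_\mu$ are positive. Let
$\Sigma:=\sum b_\mu\one_{Q_\mu}$. If $v>1$ and $g\ge0$, then H\"older's inequality and $w'<v'$
give
\[
\int\sum_\mu b_\mu h_\mu\,g\ls\int\Sigma\,\mathcal M_{w'}g\ls\|\Sigma\|_{L^v}\|g\|_{L^{v'}},
\]
and the claim follows by duality.

Let $v\le1$ and $O_i:=\{\Sigma>2^i\}$, $i\in\mathbb Z$. Let $i(\mu)$ be the largest $i$ with
$|Q_\mu\cap O_i|>|Q_\mu|/2$. The union $X_i$ of the cubes $\kappa Q_\mu$ with $i(\mu)=i$
satisfies $|X_i|\ls|O_i|$, by the weak type $(1,1)$ of $\mathcal M$. The function
$g_i:=\sum_{i(\mu)=i}b_\mu h_\mu$ is supported in $X_i$, and
\[
\int g_i\ls\sum_{i(\mu)=i}b_\mu|Q_\mu\setminus O_{i+1}|
\le\int_{X_i\setminus O_{i+1}}\Sigma\ls2^i|O_i|.
\]
By H\"older's inequality, $\int g_i^v\ls2^{iv}|O_i|$. It remains to sum over $i$.
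\end{proof}

For $m\in\mathbb Z$, let $K_m$ be the part of $|K|$ formed by the entries $|K(\nu,\mu)|$ with
$j_\nu=j_\mu+m$.

\begin{proposition}\label{bounded}
If $a=b$, let $r_0=r_1=p$. If $a=f$, let $r_0<\min\{p,q\}$ and $r_1>\max\{p,q\}$, the latter
meaning $r_1=\infty$ when $q=\infty$. Let $K$ be a local matrix such that, for some
$t_0>\sigma_{r_0}-s$, $t_1>s$, and $t_\infty>\gamma$,
\[
e_{r_1}(K;l,m)\ls2^{-lt_\infty-mt_1}\quad\text{and}\quad
e_{r_0'}(K^*;0,m)\ls2^{-mt_0},\qquad l,m\in\mathbb N_0 .
\]
Then $|K|$ is bounded on $\aaa$. Moreover, for some $\varepsilon>0$,
\begin{equation}\label{diag}
\|K_m\lambda\|_{a^s_{p,q}}\ls2^{-\varepsilon|m|}\|\lambda\|_{a^s_{p,q}},\qquad m\in\mathbb Z.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $K$ and $\lambda$ have nonnegative entries. If $a=f$, then $\mathcal M_{r_0}$
is bounded on $L^p(\ell^q)$ by the Fefferman--Stein inequality \cite{FS}.

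{\em Step 1.} Let $m\ge0$ and $g_\mu:=(K\delta_\mu)^{(j_\mu+m)}$. This function is supported in
$\kappa Q_\mu$, and $\|g_\mu\|_{L^{r_1}}\ls2^{-mt_1}|Q_\mu|^{1/r_1}$ by \eqref{column}. We have
\[
(K_m\lambda)^{(j+m)}=\sum_{j_\mu=j}\lambda_\mu g_\mu ,
\]
and the supports in this sum have bounded overlap. If $a=b$, it follows that
$\|(K_m\lambda)^{(j+m)}\|_{L^p}\ls2^{-mt_1}\|\lambda^{(j)}\|_{L^p}$. If $a=f$ and $q=\infty$,
then $(K_m\lambda)^{(j+m)}\ls2^{-mt_1}\mathcal M_{r_0}\lambda^{(j)}$. If $a=f$ and $q<\infty$,
then
\[
\sum_j\left[2^{js}(K_m\lambda)^{(j+m)}\right]^q\ls\sum_\mu(2^{j_\mu s}\lambda_\mu)^qg_\mu^q,
\]
and we apply Lemma \ref{gk} with $v=p/q$ and $w=r_1/q$. In all three cases,
$\|K_m\lambda\|_{a^s_{p,q}}\ls2^{m(s-t_1)}\|\lambda\|_{a^s_{p,q}}$.

{\em Step 2.} Let $m=-k<0$ and $j_\nu=j$. By the definition of $K^*$,
\begin{align*}
(K_m\lambda)_\nu&\le\frac1{|Q_\nu|}\int_{\kappa Q_\nu}(K^*\delta_\nu)^{(j+k)}\lambda^{(j+k)}\\
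&\ls2^{k(\sigma_{r_0}-t_0)}|Q_\nu|^{-1/r_0}\big\|\lambda^{(j+k)}\big\|_{L^{r_0}(\kappa Q_\nu)}.
\end{align*}
For $r_0\ge1$, the last step is H\"older's inequality together with \eqref{column}. For $r_0<1$,
we bound the first factor in $L^\infty$ and apply $\ell^{r_0}\subset\ell^1$ to the values of
$\lambda^{(j+k)}$ on the cubes of level $j+k$, which produces the factor $2^{k\sigma_{r_0}}$.
Using the bounded overlap of the cubes $\kappa Q_\nu$ if $a=b$, and the operator
$\mathcal M_{r_0}$ if $a=f$, we obtain
$\|K_m\lambda\|_{a^s_{p,q}}\ls2^{k(\sigma_{r_0}-t_0-s)}\|\lambda\|_{a^s_{p,q}}$. Thus
\eqref{diag} holds, and $K$ is bounded on $a^s_{p,q}$.

{\em Step 3.} Let $\|\lambda\|_{\aaa}=1$ and $P\in\cq$. Let $\lambda'$ consist of the entries
with $j_\mu\ge j_P$ and $Q_\mu\subset\kappa P$, and $\lambda''$ of those with $j_\mu<j_P$. By
locality, $(K\lambda)|_P=(K\lambda')|_P+(K\lambda'')|_P$. Since $\kappa P$ is the union of
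$\kappa^n$ dyadic cubes of level $j_P$,
\[
\|K\lambda'\|_{a^s_{p,q}}\ls\|\lambda'\|_{a^s_{p,q}}\ls|P|^\tau .
\]
For each $l\ge1$, only boundedly many $\mu$ with $j_\mu=j_P-l$ contribute to $(K\lambda'')|_P$.
We split their columns into levels. By \eqref{entry}, H\"older's inequality, and $p\le r_1$,
\begin{align*}
\big\|(K\lambda'')|_P\big\|_{a^s_{p,q}}^\varrho
&\ls\sum_{l\ge1}\sum_{m\ge0}\left[2^{-(j_P-l)\gamma}\,2^{(j_P+m)s}\,|P|^{1/p}\,e_{r_1}(K;l,m)\right]^\varrho\\
&\ls|P|^{\tau\varrho}\sum_{l\ge1}\sum_{m\ge0}2^{l(\gamma-t_\infty)\varrho}\,2^{m(s-t_1)\varrho}
\ls|P|^{\tau\varrho}.
\end{align*}
Hence $\|K\lambda\|_{\aaa}\ls1$.
\end{proof}

\subsection{Proof of the sufficiency}\label{suff}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)} in Theorem \ref{main}]
{\em Step 1.} Assume \eqref{cond}. By the continuity of $\alpha$ and $\beta$, we can choose $r_0$
and $r_1$ as in Proposition \ref{bounded} with $\alpha(r_0)<s<\beta(r_1)$. Next choose
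\[
\sigma_{r_0}-s<t_0<\wt\beta(r_0'),\qquad s<t_1<\beta(r_1),\qquad\gamma<t_\infty<\beta(\infty).
\]
By \eqref{dual} and Proposition \ref{decay}, applied to $\cw$ and to $\wt\cw$, both $S$ and $T$
satisfy the assumptions of Proposition \ref{bounded}. So $|S|$ and $|T|$ are bounded on $\aaa$.
The expansions in $L^2$ show that the matrix products $TS$ and $ST$ are identity matrices. By
Fubini's theorem, $S$ and $T$ are therefore mutually inverse isomorphisms between the spaces
$\aaa$ over $\Lambda$ and over $\Gamma$.

{\em Step 2.} Let $\lambda\in\aaa$ and $g\in\mathcal S$. The vanishing moments of $\Theta$ give
$\sum_{j_\nu=j}|\langle\theta_\nu,g\rangle|\le C_g2^{-jN}$. From \eqref{entry}, applied to
$|S||\lambda|$, and from $N>|\gamma|$, we get
\[
\sum_\nu\sum_\mu|S(\nu,\mu)|\,|\lambda_\mu|\,|\langle\theta_\nu,g\rangle|<\infty.
\]
Since $\langle\psi_\mu,g\rangle=\sum_\nu S(\nu,\mu)\langle\theta_\nu,g\rangle$, the series
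$\sum_\mu\lambda_\mu\psi_\mu$ converges unconditionally in $\mathcal S'$ to
$\sum_\nu(S\lambda)_\nu\theta_\nu$. As $\mathcal D$ characterizes $\AAA$, this defines an
isomorphism of $\aaa$ onto $\AAA$. Its inverse maps $f=\sum_\nu d_\nu(f)\theta_\nu$ to the
sequence with entries
\begin{equation}\label{pairing}
(Td(f))_\mu=\sum_\nu d_\nu(f)\,c_\mu(\theta_\nu).
\end{equation}
For $f\in L^2$ this equals $c_\mu(f)$.
\end{proof}

The series \eqref{pairing} converges absolutely for every $f\in\AAA$. It gives the meaning of
$c_\mu(f)$ when $f$ is only a distribution.

\section{Necessary conditions}\label{s5}

In this section, a matrix $K$ is called \emph{bounded} on a sequence space $X$ if, after all rows
and columns other than those with wavelet indices are deleted,
$\|K\lambda\|_X\ls\|\lambda\|_X$ holds for all finitely supported $\lambda$. It is enough to
estimate the restrictions of $K\lambda$ to finite sets, by monotone convergence.

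\subsection{From projections to matrices}

\begin{lemma}\label{signs}
Let $\xi$ be a finite family of independent symmetric random signs, and let $x(\xi)$ be a
sequence whose entries are polynomials in $\xi$ of degree at most $2$. Then
\[
\|\mathbb E\,x(\xi)\|_{\aaa}\le C_\varrho\max_\xi\|x(\xi)\|_{\aaa},
\]
where $C_\varrho$ depends only on $\varrho$.
\end{lemma}

\begin{proof}
By Bonami's inequality \cite{Bon}, such a polynomial $X$ satisfies
$(\mathbb E|X|^4)^{1/4}\le3(\mathbb E|X|^2)^{1/2}$. By H\"older's inequality, this implies
$|\mathbb EX|\le(\mathbb E|X|^2)^{1/2}\le C_\varrho(\mathbb E|X|^\varrho)^{1/\varrho}$. Since
$1,p,q\ge\varrho$, the functional $y\mapsto\||y|^{1/\varrho}\|_{\aaa}^\varrho$ is a norm. Hence
\[
\|\mathbb Ex\|_{\aaa}^\varrho\le C_\varrho^\varrho\big\|(\mathbb E|x|^\varrho)^{1/\varrho}\big\|_{\aaa}^\varrho
\le C_\varrho^\varrho\,\mathbb E\|x\|_{\aaa}^\varrho .\qedhere
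\]
\end{proof}

\begin{proposition}\label{proj}
Assume \eqref{cases} and statement {\rm(iii)} of Theorem \ref{main}. Then $S$ and $T$ are
bounded on $\aaa$.
\end{proposition}

\begin{proof}
{\em Step 1.} Statement (iii) with $E=\{\mu\}$ shows that $\psi_\mu\in\AAA$. If $g\in C^N$ is
supported in a fixed ball, then $|d_\nu(g)|\ls2^{-j_\nu N}\|g\|_{C^N}$. Since $N>s$ and
$\tau\le1/p$, this gives $\|g\|_{\AAA}\ls\|g\|_{C^N}$. By mollification, (iii) therefore extends
to $C^N_{\rm c}$, and in particular to finite linear combinations of the $\theta_\nu$.

Let $E\subset\Lambda$ be finite and let $\xi=\{\xi_\mu\}_{\mu\in E}$ be signs, extended by zero
outside $E$. Apply (iii) to the sets where $\xi=1$ and where $\xi=-1$, and pass to the
coefficients with respect to $\mathcal D$. For every finitely supported $x$ on $\Gamma$, we
obtain
\begin{equation}\label{sxt}
\|S(\xi\cdot Tx)\|_{\aaa}\ls\|x\|_{\aaa},
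\end{equation}
where the dot denotes the entrywise product and the constant is independent of $E$ and $\xi$.

{\em Step 2.} Fix $u\in\Psi$ and let $E\subset\{u\}\times\cq^*$. By Lemma \ref{taylor}(iii) for
$\cw$ and $\wt\cw$, there are wavelet indices $(\theta,R)$ and $(\theta',R')$ in $\Gamma$ with
$\langle u,\theta_R\rangle\ne0$ and $\langle\theta'_{R'},\wt u\rangle\ne0$. For $\mu=(u,Q)$, put
\[
\pi\mu:=(\theta,QR)\qquad\text{and}\qquad\pi'\mu:=(\theta',QR').
\]
By invariance, $\eta:=S(\pi\mu,\mu)$ and $\eta':=T(\mu,\pi'\mu)$ are nonzero and independent of
$Q$. The maps $\pi$ and $\pi'$ are injective. Relabelling a sequence by one of them, or by its
inverse, is given by a local matrix with entries $0$ and $1$ which changes all levels by the same
amount. By Proposition \ref{bounded}, these relabellings are bounded on $\aaa$.

Now let the signs be random. For finitely supported $x$, for $\mu\in E$, and for $\lambda$
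supported in $E$, we have
\[
\eta\,(Tx)_\mu=\mathbb E\left\{\xi_\mu\,[S(\xi\cdot Tx)]_{\pi\mu}\right\}
\quad\text{and}\quad
\eta'\,S\lambda=\mathbb E\,S\Big(\xi\cdot T\sum_{\mu\in E}\xi_\mu\lambda_\mu\delta_{\pi'\mu}\Big).
\]
Lemma \ref{signs} and \eqref{sxt} yield $\|\one_E\cdot Tx\|_{\aaa}\ls\|x\|_{\aaa}$ and
$\|S\lambda\|_{\aaa}\ls\|\lambda\|_{\aaa}$. Since $E$ is arbitrary and $\Psi$ is finite, the
proposition follows.
\end{proof}

\subsection{A transference theorem}

\begin{theorem}\label{transfer}
Let $K$ be an invariant matrix which is bounded on $\aaa$.
\begin{itemize}
\item[\rm(i)] If $\tau<1/p$, then $K$ is bounded on $a^s_{p,q}$.
\item[\rm(ii)] If $a=f$ and $\tau<1/p$, then $K$ is bounded on $b^s_{q,q}$.
\item[\rm(iii)] If $a=b$ and either $\tau<1/p$, or $\tau=1/p$ and $q<\infty$, then $K$ is bounded
on $b^s_{p,p}$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Step 1.} Let $\lambda$ be finitely supported and let $y:=\one_E\cdot K\lambda$ with a finite
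set $E$. We have to estimate $y$ by $\lambda$ in the respective space. If all cubes $Q$ are
replaced by $PQ$ for one $P\in\cq^*$, both quasi-norms are multiplied by the same factor. By
invariance, we may thus assume that all cubes occurring in $\lambda$ and in $E$ belong to $\ct$.
Let $h\ge2$ be an integer larger than all their levels.

Let $z$ stand for either $\lambda$ or $y$. For $P\in\ct$, define the copy $z^P$ by
$z^P_{(u,PQ)}:=2^{-j_Ps}z_{(u,Q)}$, all other entries being zero. Let $\cR\subset\ct$ be a finite
set for which the \emph{trees} $\{PQ:Q\in\ct,\ j_Q<h\}$, $P\in\cR$, are pairwise disjoint sets of
cubes. Put $z^\cR:=\sum_{P\in\cR}z^P$ and $PE:=\{(v,PR):(v,R)\in E\}$. With independent random
signs $\xi_P$, invariance gives
\[
y^\cR=\mathbb E\sum_{P\in\cR}\xi_P\,\one_{PE}\cdot K\Big(\sum_{P'\in\cR}\xi_{P'}\lambda^{P'}\Big).
\]
By the disjointness of the trees and Lemma \ref{signs},
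\begin{equation}\label{copies}
\|y^\cR\|_{\aaa}\le C\|\lambda^\cR\|_{\aaa},
\end{equation}
where $C$ is independent of $\lambda$, $E$, $h$, and $\cR$. Note also that
\begin{equation}\label{sup}
2^{js}(z^\cR)^{(j)}\le C_z\qquad\text{for all }j,
\end{equation}
with $C_z$ independent of $\cR$. We now make three choices of $\cR$, each depending on
$J\in\mathbb N$.

{\em Step 2.} Proof of (i). Take $\cR:=\ct_J$. If $P\in\ct$ and $j_P\le J$, then
$\|z^\cR|_P\|_{a^s_{p,q}}=|P|^{1/p}\|z\|_{a^s_{p,q}}$ by periodicity. If $j_P>J$, then
$\|z^\cR|_P\|_{a^s_{p,q}}\le h^{1/q}C_z|P|^{1/p}$ by \eqref{sup}. Cubes containing $Q^0$
contribute no more than $Q^0$ does. Since $\tau<1/p$, it follows that
$\|z^\cR\|_{\aaa}=\|z\|_{a^s_{p,q}}$ for large $J$. Now \eqref{copies} proves (i).

{\em Step 3.} Proof of (ii). By (i), we may assume that $\tau=0$. Take
$\cR:=\bigcup_{i=0}^{J-1}\ct_{ih}$. Let $g$ be the $\mathbb Z^n$-periodic function which equals
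$\|\{2^{js}z^{(j)}(x)\}_j\|_{\ell^q}$ for $x\in Q^0$. Then
\[
\|z^\cR\|_{f^s_{p,q}}=\Big\|\Big[\sum_{i=0}^{J-1}g(2^{ih}\cdot)^q\Big]^{1/q}\Big\|_{L^p(Q^0)} .
\]
The function $g$ is constant on the cubes of level $h$. Hence the functions $g(2^{ih}\cdot)$ are
bounded, independent, and identically distributed on the probability space $Q^0$. By the strong
law of large numbers and dominated convergence,
\[
\lim_{J\to\infty}J^{-1/q}\|z^\cR\|_{f^s_{p,q}}=\|g\|_{L^q(Q^0)}=\|z\|_{b^s_{q,q}} .
\]
This remains true for $q=\infty$, because $\max_{i<J}g(2^{ih}\cdot)$ increases to
$\|g\|_{L^\infty}$ almost everywhere. Now \eqref{copies} proves (ii).

{\em Step 4.} Proof of (iii). By (i), we may assume that either $\tau=0$, or $\tau=1/p$ and
$q<\infty$. Let $R_0\ne R_1$ be two letters, let $W:=R_1R_0^{h-1}\in\ct_h$, and take
\[
\cR:=\{PW:\ P\in\ct,\ j_P<J\}.
\]
If two of the trees had a common cube, then some word would contain two different overlapping
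occurrences of $W$. This is impossible, because $R_1$ appears in $W$ only as the first letter.

Let $P\in\ct$ and $j\ge j_P+2h$. On $P$, the function $2^{js}(z^\cR)^{(j)}$ is a disjointly
supported sum of rescaled copies of the functions $2^{is}z^{(i)}$, $0\le i<h$. There is one copy
for each cube of $\cR$ which has level $j-i$ and lies in $P$. These cubes have total measure
$2^{-nh}|P|$ if $j-i-h<J$, and there are none otherwise. Hence
\[
\big\|2^{js}(z^\cR)^{(j)}\big\|_{L^p(P)}\le\left(2^{-nh}|P|\right)^{1/p}\|z\|_{b^s_{p,p}},
\qquad\text{with equality if }j<J.
\]
For $P=Q^0$, the inequality also holds for $j<2h$. For other $P$, which matter only if $\tau>0$
and hence $q<\infty$, the $2h$ levels $j_P\le j<j_P+2h$ are controlled by \eqref{sup}. Finally,
$z^\cR$ vanishes on the levels $j\ge J+2h$. Altogether,
\[
\lim_{J\to\infty}J^{-1/q}\|z^\cR\|_{b^{s,\tau}_{p,q}}=2^{-nh/p}\|z\|_{b^s_{p,p}} .
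\]
The factor $2^{-nh/p}$ cancels in \eqref{copies}, and (iii) follows.
\end{proof}

\subsection{Proof of the necessity}

\begin{lemma}\label{tests}
\begin{itemize}
\item[\rm(i)] Let $r<\infty$ and $v\in(0,\infty]$, and let $S$ and $T$ be bounded on $f^s_{r,v}$.
If $v\le r$, then $s<\beta(r)$. If $v\ge r$, then $s>\alpha(r)$.
\item[\rm(ii)] Let $r\le\infty$. If $S$ and $T$ are bounded on $b^s_{r,r}$, then $s\in I(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ stand for $S$ or $T$.

{\em Step 1.} Proof of (i). If $v\le r$, then $K\delta_\mu\in f^s_{r,v}\subset b^s_{r,r}$, and
Proposition \ref{strict}(i) gives $s<\beta(r)$. If $v\ge r$, then $K$ is bounded from $b^s_{r,r}$
to $f^s_{r,\infty}$, and we distinguish two cases.

Let $r>1$. For each $\nu$, the functional
\begin{equation}\label{functional}
\lambda\mapsto(K\lambda)_\nu=|Q_\nu|^{-1}\sum_\mu|Q_\mu|\,\lambda_\mu\,\overline{K^*(\mu,\nu)}
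\end{equation}
is bounded on the weighted $\ell^r$ space $b^s_{r,r}$. So $K^*\delta_\nu\in b^{-s}_{r',r'}$, and
$r'<\infty$. By \eqref{dual} and Proposition \ref{strict}(i) for $\wt\cw$, we get
$-s<\wt\beta(r')$, that is, $s>\alpha(r)$.

Let $r\le1$. We use the Sobolev embedding $f^s_{r,\infty}\subset f^{s-n/(2r)}_{2r,2r}$; see
\cite[Theorem 2.7.1]{T83} and Proposition \ref{smooth}. Applied to $K\delta_\mu$, it gives
\[
\sum_\nu\left[2^{j_\nu(s-n/r)}|K(\nu,\mu)|\right]^{2r}\ls\|\delta_\mu\|_{b^s_{r,r}}^{2r}
=\left[2^{j_\mu(s-n/r)}\right]^{2r}.
\]
Since $|K(\nu,\mu)|=2^{-(j_\mu-j_\nu)n}|K^*(\mu,\nu)|$, the matrix $K^*$ satisfies \eqref{row}
with $t=\sigma_r-s$ and $\rho=2r$. Proposition \ref{strict}(ii) for $\wt\cw$ gives
$\sigma_r-s<\wt\beta(\infty)$, which again means $s>\alpha(r)$.

{\em Step 2.} Proof of (ii). For $r<\infty$, this is (i) with $v=r$. Let $r=\infty$. Boundedness
on the weighted $\ell^\infty$ space $b^s_{\infty,\infty}$ implies \eqref{row} with $t=s$ and
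$\rho=1$. By \eqref{functional}, it also implies $K^*\delta_\nu\in b^{-s}_{1,1}$. Proposition
\ref{strict} yields $-\wt\beta(1)<s<\beta(\infty)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(iv)} in Theorem \ref{main}]
We assume \eqref{cases} and prove \eqref{cond}. By Proposition \ref{proj}, $S$ and $T$ are
bounded on $\aaa$.

{\em Step 1.} Let $A=B$. Then $S$ and $T$ are bounded on $b^s_{p,p}$. This is trivial in the
third case of \eqref{cases} and follows from Theorem \ref{transfer}(iii) in the other two. By
Lemma \ref{tests}(ii), $s\in I(p)$.

{\em Step 2.} Let $A=F$. By Theorem \ref{transfer}, $S$ and $T$ are bounded on $f^s_{p,q}$ and on
$b^s_{q,q}$. Lemma \ref{tests}(ii) gives $s\in I(q)$. If $q\le p$, then
$\alpha(p)\le\alpha(q)<s$, and $s<\beta(p)$ by Lemma \ref{tests}(i). If $q>p$, then
$s<\beta(q)\le\beta(p)$, and $s>\alpha(p)$ by the same lemma. Thus $s\in I(p)$.

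{\em Step 3.} It remains to prove that $\gamma<\beta(\infty)$. For $\tau=0$, this follows from
$s<\beta(p)$ and \eqref{mono}. Let $\tau>0$, let $K\in\{S,T\}$, and fix a wavelet index $\nu$.
For the wavelet indices $\mu$ with $j_\mu\le j_\nu$ and $K(\nu,\mu)\ne0$, put
\[
\lambda_\mu:=2^{-j_\mu\gamma}\,\frac{|K(\nu,\mu)|}{K(\nu,\mu)},
\]
and let all other entries be zero. By locality, $\lambda$ has boundedly many nonzero entries on
each level. Hence, for all $P\in\cq$,
\[
\big\|\lambda|_P\big\|_{a^s_{p,q}}^\varrho\ls\sum_{j\ge j_P}2^{j(s-\gamma-n/p)\varrho}
=\sum_{j\ge j_P}2^{-jn\tau\varrho}\ls|P|^{\tau\varrho}.
\]
So $\|\lambda\|_{\aaa}\ls1$ uniformly in $\nu$, and \eqref{entry} gives
$2^{j_\nu\gamma}(K\lambda)_\nu\ls1$. This is \eqref{row} with $t=\gamma$ and $\rho=1$. By
Proposition \ref{strict}(ii), $\gamma<\beta(\infty)$. The proof of Theorem \ref{main} is complete.
\end{proof}

\section{Conditional convergence and examples}\label{s6}

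\subsection{Sobolev and Triebel--Lizorkin spaces}

If the expansion is summed level by level, the condition $s\in I(q)$ is not needed. For the Haar
system this was found by Garrig\'os, Seeger, and Ullrich \cite{GSU17,GSU18}, and we follow their
idea of comparing the partial sums with smooth ones.

\begin{theorem}\label{levels}
Let $p,q\in(0,\infty)$ and $s\in I(p)$. Then, for every $f\in F^s_{p,q}$,
\[
f_J:=\sum_{j_\mu<J}c_\mu(f)\psi_\mu\longrightarrow f\quad\text{in }F^s_{p,q}\quad\text{as }J\to\infty.
\]
The series $\sum_\mu c_\mu(f)\psi_\mu$ converges unconditionally in $F^s_{p,q}$ for every
$f\in F^s_{p,q}$ if and only if $s\in I(q)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and \eqref{mono}, $\cw$ characterizes $B^s_{p,\max\{p,q\}}$, which contains
$F^s_{p,q}$. Choose $\mathcal D$ so that it characterizes both spaces. Let $\lambda:=c(f)$ and
$x_j:=2^{js}\|\lambda^{(j)}\|_{L^p}$. Then $x_j\to0$ and $d(f)=S\lambda$. Let $\Pi_J$ retain the
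entries of level less than $J$. We have
\[
d(f_J)-\Pi_Jd(f)=({\rm id}-\Pi_J)S\Pi_J\lambda-\Pi_JS({\rm id}-\Pi_J)\lambda .
\]
On the right-hand side, level $j$ of $\lambda$ is mapped to level $i$ only if $j<J\le i$ or
$i<J\le j$. In both cases $|i-j|=|i-J|+|j-J|$. As in Subsection \ref{suff}, $S$ satisfies
\eqref{diag} with $a=b$. On a single level, the quasi-norms of $b^s_{p,q}$ and $f^s_{p,q}$ agree.
Therefore
\[
\|d(f_J)-\Pi_Jd(f)\|_{f^s_{p,q}}^\varrho
\ls\sum_{i,j\ge0}\left[2^{-\varepsilon|i-J|-\varepsilon|j-J|}x_j\right]^\varrho\longrightarrow0 .
\]
Since $\Pi_Jd(f)\to d(f)$ in $f^s_{p,q}$ by dominated convergence, the first assertion follows.

The $c_\mu$ are continuous on $F^s_{p,q}$, and $\psi_\mu\in F^s_{p,q}$ because $s<s_p$; see
Remark \ref{phipsi}. If all expansions converge unconditionally, then the uniform boundedness
principle gives (iii) of Theorem \ref{main}, and hence $s\in I(q)$. The converse is contained in
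Remark \ref{uncond}.
\end{proof}

Since $H^s_p=F^s_{p,2}$ for $p\in(1,\infty)$, we obtain the following.

\begin{corollary}\label{sobolev}
Let $p\in(1,\infty)$ and $s\in\mathbb R$. A compactly supported wavelet basis is an unconditional
basis of $H^s_p$ if and only if
\[
-\wt\beta(\max\{p',2\})<s<\beta(\max\{p,2\}).
\]
In this case it is also an unconditional basis of the Hilbert space $H^s_2$. For all
$s\in(-\wt\beta(p'),\beta(p))$, the expansion of every $f\in H^s_p$ converges level by level.
\end{corollary}

\subsection{The Haar system}

For the Haar system, $M=\wt M=1$. Moreover, $\one_{Q^0}\in B^t_{p,\infty}$ exactly for
$t\le1/p$; see \cite[Proposition 4.4]{YSY24}. By Remark \ref{phipsi},
$\beta(p)=\wt\beta(p)=\min\{1,1/p\}$. Theorem \ref{main} takes the following form.

\begin{corollary}\label{haar}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, and $p,q\in(0,\infty]$, with $p<\infty$ for the
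$F$-spaces.
\begin{itemize}
\item[\rm(i)] Let $\tau<1/p$. The Haar system characterizes $B^{s,\tau}_{p,q}(\rn)$ if and only if
\[
\max\left\{\frac1p-1,\ n\left(\frac1p-1\right)\right\}<s<
\min\left\{1,\ \frac1p,\ n\left(\frac1p-\tau\right)\right\}.
\]
It characterizes $F^{s,\tau}_{p,q}(\rn)$ if and only if, in addition,
\[
\max\left\{\frac1q-1,\ n\left(\frac1q-1\right)\right\}<s<\frac1q .
\]
\item[\rm(ii)] Let $\tau=1/p$ and $q<\infty$. The Haar system characterizes
$B^{s,\tau}_{p,q}(\rn)$ if and only if $\frac1p-1<s<0$. It characterizes
$F^{s,\tau}_{p,q}(\rn)=F^s_{\infty,q}(\rn)$ if and only if $\frac1q-1<s<0$.
\item[\rm(iii)] In the remaining cases, the Haar system characterizes $\AAA(\rn)$ if and only if
$-1<s+n\tau-\frac np<0$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] The sufficiency in part (i) is Triebel's theorem \cite[Theorem 3.41]{T14}. For the
necessity when $\tau=0$, see \cite{SU,GSU21,GSU21b}. For Besov-type spaces with $n=1$, see
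\cite{SYYZ}.
\item[(ii)] For $n=1$ and $p=q$, an improvement of the lower bound in part (i) was announced in
\cite[Section 1 and Remark 2.7]{YSY24}. Corollary \ref{haar} shows that no such improvement is
possible. This agrees with the published article \cite{SYYZ}.
\item[(iii)] If $s=n(\frac1p-\tau)<\frac1p$, then all Haar functions belong to
$B^{s,\tau}_{p,q}$ by \cite[Proposition 4.4]{YSY24}. Nevertheless, the Haar system does not
characterize this space.
\end{itemize}
\end{remark}

\subsection{The Daubechies wavelet with two vanishing moments}

Let $n=1$ and $a_\pm:=(1\pm\sqrt3)/2$. Let $\cw_2$ be the orthonormal basis whose scaling
function $\phi$ has the refinement symbol $(\frac{1+z}2)^2(a_++a_-z)$; see \cite[Chapter 6]{Da}.
Here $M=\wt M=2$. Put
\[
\varkappa_p:=\left[\frac{(\sqrt3+1)^p+(\sqrt3-1)^p}2\right]^{1/p},\qquad
\varkappa_\infty:=\sqrt3+1 .
\]
The smoothness of $\phi$ is well known; see \cite{DL,Vi,Jia}. We include a short computation
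which covers all $p>0$.

\begin{lemma}\label{d4}
For $\cw_2$ and all $p\in(0,\infty]$, one has $\beta(p)=\wt\beta(p)=2-\log_2\varkappa_p$.
\end{lemma}

\begin{proof}
{\em Step 1.} The factorization of the symbol gives
$\phi''=\omega-2\omega(\cdot-1)+\omega(\cdot-2)$, where $\omega\ne0$ is a distribution supported
in $[0,1]$ with
\begin{equation}\label{selfsim}
\omega=2a_+\,\omega(2\,\cdot)+2a_-\,\omega(2\cdot-1).
\end{equation}
Conversely, $\omega=\sum_{k\ge0}(k+1)\phi''(\cdot-k)$, and this sum is locally finite. Hence
$\phi\in B^{t+2}_{p,\infty}$ if and only if $\omega\in B^t_{p,\infty}$. Iterating
\eqref{selfsim}, we get $\omega=\sum_{k=0}^{2^m-1}w_{m,k}\,\omega(2^m\cdot-k)$, where the
$w_{m,k}$ are the $2^m$ products of $m$ factors $2a_\pm$. Thus
$2^{-m/p}\|\{w_{m,k}\}_k\|_{\ell^p}=\varkappa_p^m$. Let $\mathcal D$ be sufficiently smooth. The
coefficients $d_\nu(\omega)$ of level $m\ge1$ are the convolution of $\{w_{m,k}\}_k$ with a fixed
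finite sequence. So $\|d(\omega)^{(m)}\|_{L^p}\ls\varkappa_p^m$.

{\em Step 2.} We claim that $\langle\omega,\theta_R\rangle\ne0$ for some wavelet $\theta_R$
supported in $(0,1)$. Otherwise $\omega$ is a continuous function on $(0,1)$. By \eqref{selfsim},
$\omega(x)=-2\omega(4x-1)$ on $(\frac14,\frac12)$. So, for $y\in(0,1)$,
\[
\omega(y)=(-2)^{-m}\,\omega\left(\tfrac13+4^{-m}\left(y-\tfrac13\right)\right)\longrightarrow0 .
\]
Then $\omega$ is a linear combination of Dirac measures at $0$ and $1$ and of their derivatives.
Since neither $a_+$ nor $a_-$ is a power of $2$, \eqref{selfsim} forces $\omega=0$. This
contradiction proves the claim.

For such a $\theta_R$ we have
$2^m\langle\omega,\theta_R(2^m\cdot-k)\rangle=w_{m,k}\langle\omega,\theta_R\rangle$. Hence
$\|d(\omega)^{(m+j_R)}\|_{L^p}\gtrsim\varkappa_p^m$. Together with Step 1 and Remark
\ref{phipsi}, this gives $s_p=2-\log_2\varkappa_p$. Finally, $\varkappa_p\ge\sqrt2$ by the
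inequality between power means and the geometric mean, so that $s_p<M$.
\end{proof}

The number $\varkappa_p$ is strictly increasing in $p$, and $\varkappa_2=2$. So $\beta(2)=1$ and
$\beta(p)>1$ for $p<2$. Corollary \ref{sobolev} and Theorem \ref{levels} now yield our last
result.

\begin{corollary}\label{d4cor}
Let $p\in(1,2)$.
\begin{itemize}
\item[\rm(i)] $\cw_2$ is an unconditional basis of $H^s_p(\mathbb R)$ if and only if
$\log_2\varkappa_{p'}-2<s<1$.
\item[\rm(ii)] Let $1\le s<2-\log_2\varkappa_p$. Then the expansion of every
$f\in H^s_p(\mathbb R)$ converges level by level in $H^s_p(\mathbb R)$, but for some $f$ it does
not converge unconditionally. This applies, in particular, to
$W^{1,p}(\mathbb R)=H^1_p(\mathbb R)$.
\end{itemize}
\end{corollary}

\end{document}
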